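# A short proof of the Künneth formula for irregular Hodge filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yu proved that the Künneth map for exponentially twisted de Rham and Higgs cohomology is an isomorphism for the irregular Hodge filtrations. We give a short proof. The filtration is defined as an image, but it is also a kernel. The two descriptions give opposite bounds on the filtration of a product, both from the same inequality of divisors, and linear algebra shows that the bounds agree. The proof uses no $E_1$-degeneration, Kontsevich complexes or $\mathscr D$-modules.

## 1. Introduction

### 1.1. The theorem

Let $U$ be a smooth quasi-projective complex variety and $f$ a regular function on it. A *compactification* of $U$ is a smooth projective variety $X$ containing $U$ as the complement of a simple normal crossing divisor $S$. Morphisms of compactifications are the identity on $U$.

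Let $Z$ and $P$ be the zero and pole divisors of $f$ on $X$, both taken to be zero if $f=0$. We call $X$ *non-degenerate* if, near $P$, the divisor $Z$ is smooth and $Z+S$ is reduced with normal crossings. We call $X$ *good* if $Z\cap P=\varnothing$. By resolution of singularities, good compactifications exist, and any two compactifications are dominated by a good one.

For a $\mathbb Q$-divisor $D$ supported on $S$, put
$$L^p(D)=\Omega^p_X(\log S)(\lfloor D\rfloor).$$
Then $dL^p(D)\subset L^{p+1}(D)$, and $df$ is a section of $L^1(P)$. Fix $\epsilon=1$ (de Rham case) or $\epsilon=0$ (Higgs case). For non-degenerate $X$, set
$$\nabla=\epsilon d+df\wedge,\qquad C=\big(\Omega_X^\bullet(\log S)(*P),\nabla\big),\qquad H=\mathbb H(C).$$
Here $\mathbb H$ denotes hypercohomology, summed over all degrees. For $\lambda\in\mathbb Q$ define three complexes:

- $K^\lambda\subset C$ has the term $L^p((p-\lambda)P)$ in each degree $p$.
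- $F^\lambda\subset K^\lambda$ consists of the terms with $p\ge\lambda$.
- $G^\lambda=K^\lambda/F^\lambda$ consists of the terms with $p<\lambda$.

The *irregular Hodge filtration* is
$$F^\lambda H=\operatorname{im}\big(\mathbb H(F^\lambda)\to H\big).$$
The filtered space $H=H(U,f)$ does not depend on $X$; see §5.

**Theorem** (Chen–Yu [CY]). *Let $(U_1,f_1)$ and $(U_2,f_2)$ be two such pairs, and put $U=U_1\times U_2$ and $f=f_1+f_2$. Write $H_i=H(U_i,f_i)$ and $H=H(U,f)$. In both the de Rham and the Higgs case, the cup product $\kappa\colon H_1\otimes H_2\to H$ is an isomorphism of graded spaces, and*
$$F^\lambda H=\kappa\Big(\sum_{a+b=\lambda}F^aH_1\otimes F^bH_2\Big)\qquad\text{for all }\lambda\in\mathbb Q.$$

### 1.2. Earlier proofs

The filtration was introduced by Yu [Y], following Deligne's construction for curves.

Chen and Yu [CY] blow up a product of compactifications until it is non-degenerate, and follow the whole filtered complex through every blow-up. The intermediate terms are built from sums of fractional ideals. These are not locally free in general, and their direct images require a separate induction. The cohomology of the product filtration is then computed using the $E_1$-degeneration theorem of Esnault, Sabbah and Yu [ESY]. To pass between non-degenerate and good compactifications, Chen and Yu compute with local bases of Kontsevich complexes. Wang [W] has extended that last comparison to stacks.

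Sabbah [S, Theorem 3.39] proves a more general formula, with coefficients in mixed Hodge modules. Mochizuki [M] treats external products of rescalable mixed twistor $\mathscr D$-modules. Both rely on the theory of twistor $\mathscr D$-modules. The proof in [CY] is the most elementary earlier proof known to us.

### 1.3. What is new

We do not compute the direct image of the filtered complex. Instead, identifying $H$ with $H_1\otimes H_2$, we prove two inclusions:
$$F^aH_1\otimes F^bH_2\ \subset\ F^{a+b}H\ \subset\ F^aH_1\otimes H_2+H_1\otimes F^bH_2. \tag{1}$$
These imply the theorem by linear algebra. Both come from the fact that, for divisors with $P\ge Q_1$ and $P\ge Q_2$,
$$\begin{aligned}
sQ_1+tQ_2&\le (s+t)P &&\text{if } s,t\ge0,\\
sQ_1+tQ_2&\ge (s+t)P &&\text{if } s,t\le0.
\end{aligned}\tag{2}$$
The first line applies to the complexes $F^\lambda$, and the second to the quotients $G^\lambda$. This removes the degeneration theorem and the sums of fractional ideals. The same argument with one factor compares non-degenerate and good compactifications (§5), which removes the Kontsevich complexes.

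The supporting constructions are known. The complexes $K^\lambda$ and the Koszul argument of Lemma 2 go back to [Y]. The blow-ups in §3 and §5 are essentially those of [CY] and [Y, §4]; see also [G]. We prove what we need about them. The only result quoted from irregular Hodge theory is Yu's independence of the *good* compactification. It is used only in §5, to show that $H(U,f)$ is well defined.

### 1.4. Standard facts

**(A)** Let $A_1,A_2$ be bounded complexes of quasi-coherent sheaves on two varieties, with differential operators as differentials. The cup product
$$\mathbb H(A_1)\otimes\mathbb H(A_2)\to\mathbb H(A_1\boxtimes A_2)$$
is a natural isomorphism. Indeed, on a product of affine open sets the sections of $A_1\boxtimes A_2$ are the tensor product of the sections. So the tensor product of two affine Čech complexes computes the right side.

**(B)** Let $\pi\colon X'\to X$ be the blow-up of a smooth variety along a smooth centre of codimension two, with exceptional divisor $E$. Then $\mathcal O_X\to R\pi_*\mathcal O_{X'}(kE)$ is an isomorphism for $k=0,1$. The case $k=1$ follows from the case $k=0$, because $\mathcal O_E(E)$ has degree $-1$ on the fibres $\mathbb P^1$.

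**(C)** Let $A\to\pi_*B$ be a map of bounded complexes such that every $A^p\to R\pi_*B^p$ is an isomorphism. Then $\mathbb H(A)\to\mathbb H(B)$ is an isomorphism, as one sees by filtering by degree. In particular $H=\mathbb H(C|_{X\setminus P})$, since the inclusion $X\setminus P\hookrightarrow X$ is affine.

## 2. The filtration is also a kernel

**Lemma 1.** *Let $X$ be a compactification, and let $P$ be any effective divisor supported on $S$ with $f\in\Gamma(\mathcal O_X(P))$. The following are equivalent.*

1. *$X$ is non-degenerate and $P$ is the pole divisor of $f$.*
2. *The section $df$ of the vector bundle $L^1(P)$ has no zero on $P$.*

*Proof.* Near a point $o\in P$, take coordinates adapted to $S$ and write $f=g/x^e$, where the monomial $x^e$ is an equation of $P$. Then
$$x^e\,df=dg-g\sum_i e_i\frac{dx_i}{x_i}.$$
If $g(o)\ne0$, this logarithmic form has a nonzero residue at $o$. If $g(o)=0$, it is nonzero at $o$ exactly when $g$, together with the equations of the branches of $S$, is part of a coordinate system. So the second condition says that at each point of $P$, the function $g$ is either a unit or such a coordinate. This is the first condition. ∎

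**Lemma 2.** *Let $X$ be non-degenerate. For every $\lambda$, the inclusion $K^\lambda\subset C$ is a quasi-isomorphism. Consequently*
$$F^\lambda H=\ker\big(\theta^\lambda\colon H=\mathbb H(K^\lambda)\to\mathbb H(G^\lambda)\big). \tag{3}$$

*Proof.* The operator $d$ maps $K^{\lambda-1}$ into $K^\lambda$, so the differential of $K^{\lambda-1}/K^\lambda$ is $df\wedge$. Up to a twist by a line bundle, this quotient is the Koszul complex of the section $df$ of $L^1(P)|_P$. That section vanishes nowhere by Lemma 1, so the quotient is exact. Since $C=\bigcup_{m\ge0}K^{\lambda-m}$, the first claim follows. The long exact sequence of $0\to F^\lambda\to K^\lambda\to G^\lambda\to0$ gives (3). ∎

**Adapted bases.** As $F^0=K^0$ has coherent terms, $H=F^0H$ is finite-dimensional. Also $F^\lambda H=0$ for $\lambda>\dim U$. If $m$ is a positive common multiple of the multiplicities of $P$, then $F^\lambda$ is constant on each interval $\big(\frac{k-1}{m},\frac km\big]$ with $k\in\mathbb Z$. Hence $H$ has an *adapted basis*: a basis $(u_r)$ with weights $a_r\in\mathbb Q$ such that $F^aH$ is spanned by the $u_r$ with $a_r\ge a$.

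**Pull-backs and products.** For a morphism $\pi\colon X'\to X$ of compactifications, pull-back sends $L^p(D)$ into $L^p(\pi^*D)$, because $\pi^*\lfloor D\rfloor\le\lfloor\pi^*D\rfloor$. Take $N\ge\dim U$, so that all the coefficients $p-N$ occurring in $K^N$ are non-positive.

Suppose $X$ and $X'$ are non-degenerate, and mark objects on $X'$ with a prime. Since $P'\le\pi^*P$, pull-back sends $K^N$ into $K'^N$. By Lemma 2, this defines a functorial map $\pi^*\colon H\to H'$.

In the setting of the theorem, suppose $X_1,X_2,X$ are non-degenerate compactifications and $\pi\colon X\to X_1\times X_2$ is a morphism of compactifications. Let $Q_i$ be the pull-back to $X$ of the pole divisor $P_i$ of $f_i$. Then $P\le Q_1+Q_2$, so for $p,q\ge0$ with $p+q\le N$,
$$(p-N)Q_1+(q-N)Q_2\le(p+q-N)(Q_1+Q_2)\le(p+q-N)P.$$
The exterior product of forms is therefore a chain map
$$K_1^N\boxtimes K_2^N\to\pi_*K^N. \tag{4}$$
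It induces the cup product $\kappa\colon H_1\otimes H_2\to H$. These maps do not depend on $N$, and $\kappa$ commutes with pull-backs.

## 3. A compactification of the product

Fix non-degenerate compactifications $X_i$ of $(U_i,f_i)$, with boundaries $S_i$. Let $Y=X_1\times X_2$, with boundary $T$. On any compactification dominating $Y$, write $Q_i$ for the pull-back of $P_i$.

**Lemma 3.** *There is a morphism of compactifications $\pi\colon X\to Y$ with the following properties.*

1. $\Omega^1_X(\log S)=\pi^*\Omega^1_Y(\log T)$.
2. *For every $\mathbb Q$-divisor $D$ supported on $T$, the map $\mathcal O_Y(\lfloor D\rfloor)\to R\pi_*\mathcal O_X(\lfloor\pi^*D\rfloor)$ is an isomorphism.*
3. *$X$ is non-degenerate for $f$, with pole divisor $P=\max(Q_1,Q_2)$, taken coefficientwise. Moreover, $\pi$ identifies $X\setminus P$ with $(X_1\setminus P_1)\times(X_2\setminus P_2)$.*

*Proof.* For a boundary component $A$, let $\delta(A)$ be its coefficient in $Q_1-Q_2$. Call a pair $(A,B)$ of components *bad* if they meet and $\delta(A)>0>\delta(B)$. Its *gap* is the positive integer $\delta(A)-\delta(B)$.

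Starting from $Y$, repeatedly blow up $A\cap B$ for a bad pair of maximal gap. This separates $A$ and $B$. Each exceptional component $E$ has $\delta(E)=\delta(A)+\delta(B)$, which lies strictly between $\delta(B)$ and $\delta(A)$. A new bad pair has the form $(E,D)$ or $(D,E)$, where $D$ comes from a component meeting $A\cap B$. Its gap is smaller than that of the old bad pair $(A,D)$ or $(D,B)$, respectively. So each step lowers either the maximal gap or the number of pairs attaining it. The process therefore ends with an $X$ that has no bad pair.

It suffices to check properties 1 and 2 for a single blow-up. Its charts have the form $(x_1,x_2)\mapsto(x_1x_2,x_2)$, and they preserve the span of $dx_1/x_1$ and $dx_2/x_2$. This gives property 1. If $u,v$ are the coefficients of $A,B$ in a $\mathbb Q$-divisor $D$, and $E$ is the whole exceptional divisor, then
$$\lfloor\pi^*D\rfloor=\pi^*\lfloor D\rfloor+kE,\qquad k=\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor\in\{0,1\}.$$
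So (B) and the projection formula give property 2.

For property 3, put $P=\max(Q_1,Q_2)$, so that $f\in\Gamma(\mathcal O_X(P))$. All centres lie in $Q_1\cap Q_2$, which gives the description of $X\setminus P$. Let $o\in P$. Since there is no bad pair, $P=Q_i$ near $o$ for some $i$. By property 1, $\Omega^1_X(\log S)$ is the direct sum of the pull-backs of $\Omega^1_{X_1}(\log S_1)$ and $\Omega^1_{X_2}(\log S_2)$. Near $o$, the $i$-th component of $df\in L^1(P)$ is thus the pull-back of $df_i\in L^1(P_i)$. It is nonzero at $o$ by Lemma 1 for $X_i$. Now apply Lemma 1 to $X$. ∎

## 4. Proof of the theorem

We compute $H$ on the compactification $X$ of Lemma 3.

**Step 1: $\kappa$ is bijective.** By (C), we may compute $H$ on $X\setminus P$ and $H_i$ on $X_i\setminus P_i$. On $X\setminus P=(X_1\setminus P_1)\times(X_2\setminus P_2)$ we have $C=C_1\boxtimes C_2$, and (4) restricts to this identification. So $\kappa$ is an isomorphism by (A). We use it to identify $H$ with $H_1\otimes H_2$.

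**Step 2: the first inclusion of (1).** Fix $a,b\in\mathbb Q$. By Lemma 3(1), there is a splitting $L^k(D)=\bigoplus_{p+q=k}L^{p,q}(D)$ by the degrees of a form along $X_1$ and $X_2$. Put
$$M^{p,q}=L^{p,q}\big((p-a)Q_1+(q-b)Q_2\big).$$
Since $df_1\in L^{1,0}(Q_1)$ and $df_2\in L^{0,1}(Q_2)$, we have $\nabla M^{p,q}\subset M^{p+1,q}\oplus M^{p,q+1}$. Thus $M$ is a complex, and pull-back of forms gives a chain map $K_1^a\boxtimes K_2^b\to\pi_*M$.

If $p\ge a$ and $q\ge b$, the first line of (2) gives
$$M^{p,q}\subset L^{p,q}\big((p+q-a-b)P\big).$$
So pull-back sends $F_1^a\boxtimes F_2^b$ into $\pi_*F^{a+b}$. Hence $F^aH_1\otimes F^bH_2\subset F^{a+b}H$.

**Step 3: the second inclusion of (1).** Let $\overline M$ be the quotient of $M$ by the subcomplex of terms with $p\ge a$ or $q\ge b$. It consists of the terms $M^{p,q}$ with $p<a$ and $q<b$.

Pull-back gives a chain map $G_1^a\boxtimes G_2^b\to\pi_*\overline M$. By Lemma 3(2) and the projection formula, it satisfies the hypothesis of (C). Together with (A), this yields an isomorphism
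$$\mathbb H(G_1^a)\otimes\mathbb H(G_2^b)\xrightarrow{\ \sim\ }\mathbb H(\overline M).$$

If $p<a$ and $q<b$, the second line of (2) gives
$$L^{p,q}\big((p+q-a-b)P\big)\subset M^{p,q}.$$
So discarding the components with $p\ge a$ or $q\ge b$ defines a map
$$\rho\colon K^{a+b}\to\overline M.$$
It is a chain map: this can be checked on $U$, where $\rho$ is the quotient map $M\to\overline M$. It kills $F^{a+b}$, because $\overline M$ lives in degrees less than $a+b$.

Consider the square
$$\begin{array}{ccc}
H_1\otimes H_2&\xrightarrow{\ \kappa\ }&H=\mathbb H(K^{a+b})\\[4pt]
{\scriptstyle\theta_1^a\otimes\theta_2^b}\big\downarrow&&\big\downarrow{\scriptstyle\rho}\\[4pt]
\mathbb H(G_1^a)\otimes\mathbb H(G_2^b)&\xrightarrow{\ \sim\ }&\mathbb H(\overline M).
\end{array}$$
To see that it commutes, take $N\ge\max(\dim U,a,b,a+b)$ and write $H_1\otimes H_2=\mathbb H(K_1^N\boxtimes K_2^N)$. Both paths are induced by the same chain map $K_1^N\boxtimes K_2^N\to\pi_*\overline M$, which pulls back a form and keeps its components with $p<a$ and $q<b$.

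Since $\rho$ kills $F^{a+b}H$ and the bottom arrow is injective,
$$F^{a+b}H\subset\ker(\theta_1^a\otimes\theta_2^b)=\ker\theta_1^a\otimes H_2+H_1\otimes\ker\theta_2^b.$$
By (3), this is the second inclusion of (1).

**Step 4: linear algebra.** Choose adapted bases $(u_r)$ of $H_1$ and $(v_s)$ of $H_2$, with weights $a_r$ and $b_s$. Let
$$c=\sum_{r,s} c_{rs}\,u_r\otimes v_s\in F^\lambda H.$$
Suppose $a_r+b_s<\lambda$. Choose rational numbers $a>a_r$ and $b>b_s$ with $a+b=\lambda$. By Step 3, $c$ lies in $F^aH_1\otimes H_2+H_1\otimes F^bH_2$. This space is spanned by basis tensors other than $u_r\otimes v_s$, so $c_{rs}=0$.

Thus $c$ is a combination of tensors $u_r\otimes v_s$ with $a_r+b_s\ge\lambda$, and each of these lies in $F^{a_r}H_1\otimes F^{\lambda-a_r}H_2$. Therefore
$$F^\lambda H\subset\sum_{a+b=\lambda}F^aH_1\otimes F^bH_2.$$
Step 2 gives the reverse inclusion. ∎

## 5. Independence of the compactification

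The statement of the theorem presupposes that $H(U,f)$ can be computed on any non-degenerate compactification. This is shown in [CY, §2.3]. So as not to rely on that paper, we deduce it from the following earlier result.

**(Y)** *If $\pi\colon X'\to X$ is a morphism of good compactifications of $(U,f)$, then $L^p_X(\mu P)\to R\pi_*L^p_{X'}(\mu P')$ is an isomorphism for all $p$ and all rational $\mu\ge0$.*

This is [Y, Lemma 1.6 and Theorem 1.7]. It is stated there for the complexes $F^\lambda$ and proved term by term, using weak factorization. Chen and Yu use the same input. Every compactification is good for the function $0$, so (Y) includes the isomorphism
$$\Omega^p_X(\log S)\xrightarrow{\ \sim\ }R\pi_*\Omega^p_{X'}(\log S') \tag{5}$$
for any morphism of compactifications.

**Proposition 4.** *For every morphism $\pi\colon X'\to X$ of non-degenerate compactifications, $\pi^*\colon H\to H'$ is an isomorphism of filtered spaces.*

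*Proof.* If $X$ and $X'$ are good, this follows from (Y) and (C). Any two compactifications are dominated by a good one. So it suffices to find, for each non-degenerate $X$, one good compactification above $X$ for which the claim holds.

*Reduction to one blow-up.* Suppose a component $A$ of $P$ meets $Z$. Let $\pi\colon X'\to X$ be the blow-up of $Z\cap A$, with exceptional divisor $E$, and put $Q=\pi^*P$. Near $P$, the centre is the intersection of two branches of the normal crossing divisor $Z+S$. Hence $X'$ is non-degenerate, its zero divisor is the strict transform $Z'\cong Z$, and
$$P'=Q-E.$$
The effective divisor $P'|_{Z'}=P|_Z-A|_Z$ is strictly smaller than $P|_Z$. So finitely many such blow-ups give a good compactification, and it is enough to treat one of them.

Form complexes $C_Q,K_Q^\lambda,F_Q^\lambda,G_Q^\lambda$ on $X'$ by using $Q$ in place of $P'$. No component of the centre lies in a component of $S$ other than $A$, so $\lfloor\mu Q\rfloor=\pi^*\lfloor\mu P\rfloor$ for all $\mu\in\mathbb Q$. By (5), the projection formula and (C), pull-back identifies the hypercohomology of $C,K^\lambda,F^\lambda,G^\lambda$ with that of $C_Q,K_Q^\lambda,F_Q^\lambda,G_Q^\lambda$. It remains to compare the complexes for $Q$ and for $P'$ on $X'$.

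*Bijectivity.* We claim that $C'\subset C_Q$ induces an isomorphism on hypercohomology. By (C), we may work on $V=X'\setminus P'$. There $C_Q/C'$ is filtered by pole order, with graded pieces
$$R_k=L^\bullet(kE)/L^\bullet((k-1)E),\qquad k\ge1.$$
A point of $E\cap V$ lies over a point of $X$ near which $f=g/x$, where $x$ is an equation of $A$ and $g$ is a coordinate transverse to $S$. It is not on the strict transform of $A$. So near it, $x$ and $f$ are part of a coordinate system adapted to $S'$, with $E=\{x=0\}$.

For a logarithmic vector field $\xi$, Cartan's formula gives
$$\nabla\iota_\xi+\iota_\xi\nabla=\epsilon\operatorname{Lie}_\xi+\xi(f).$$
If $\epsilon=0$, take $\xi=\partial/\partial f$; the right side is then the identity. If $\epsilon=1$, take $\xi=x\,\partial/\partial x$; the right side then acts on $R_k$ as $-k$. In both cases $R_k$ is exact, which proves the claim.

For $N\ge\dim U$ we have inclusions
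$$K_Q^N\subset K'^N\subset C'\subset C_Q.$$
The first induces $\pi^*\colon H\to H'$, and the composite induces the identity of $H$. So $\pi^*$ is bijective, and its inverse is induced by $C'\subset C_Q$.

*Filtrations.* Since $P'\le Q$, we have
$$F'^\lambda\subset F_Q^\lambda\qquad\text{and}\qquad G_Q^\lambda\subset G'^\lambda.$$
The first inclusion shows that $(\pi^*)^{-1}$ sends $F^\lambda H'$ into $F^\lambda H$. The second is compatible with the projections from $K_Q^N\subset K'^N$, for $N\ge\max(\dim U,\lambda)$. So $\pi^*$ sends $\ker\theta^\lambda$ into $\ker\theta'^\lambda$. By (3), it sends $F^\lambda H$ into $F^\lambda H'$. ∎

Since $\kappa$ commutes with pull-backs, the theorem proved in §4 holds for every choice of non-degenerate compactifications.
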